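\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\from}{\colon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title[Backward solutions and heat kernels]{Note on backward solutions and
large time behaviour of heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Keller, Lenz, Vogt and Wojciechowski
on the large time behaviour of positivity improving selfadjoint semigroups and
their kernels. A function of low energy is evolved backward in time, and the
triangle inequality is applied on the way forward. This yields an explicit
lower bound for the semigroup, from which the exponential rate is read off.
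Neither a density argument nor asymptotics of spectral measures are needed.
\end{abstract}
\maketitle

\section*{Introduction}

Let $p$ be the heat kernel of a selfadjoint operator $L$ whose spectrum has
infimum $E_0>-\infty$. This note is about the following two statements for
$t\to\infty$:
\begin{itemize}
\item $e^{tE_0}p_t(x,y)$ tends to $\Phi(x)\Phi(y)$, where $\Phi$ is the ground
state if there is one, and zero otherwise.
\item $t^{-1}\log p_t(x,y)$ tends to $-E_0$.
\end{itemize}
On manifolds the first goes back to Chavel and Karp \cite{CK}, and Simon
\cite{Sim} derived it from the spectral theorem and elliptic regularity. The
second carries the name of Li \cite{Li}. Keller, Lenz, Vogt and Wojciechowski
\cite{KLVW} proved both for all selfadjoint semigroups with positive kernels;
see \cite{KLW} for a textbook account on graphs. The core of their work is the
formula
\[
 \lim_{t\to\infty}\frac{\log\langle f,e^{-tL}g\rangle}{t}=-E_0
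\]
for positivity preserving semigroups and strictly positive $f$ and $g$. Its
content lies in the lower bound when there is no ground state.

\smallskip

The proof in \cite{KLVW} has three ingredients. The decay rate of
$\langle u,e^{-tL}u\rangle$ is identified, for every $u\neq0$, with the bottom
of the spectral measure of $u$. The functions $u$ with $0\le u\le\min\{f,g\}$
form a total set. Finally, the spectral measures of a total set reach down to
$E_0$. The proof of Matte and M{\o}ller \cite[Theorem~C.1]{MM} for $f=g$ also
goes through spectral measures of auxiliary vectors. Gl\"uck and Mironchenko
\cite{GM} extend the formula to ordered Hilbert spaces, again by applying the
spectral theorem to a suitable dominated vector.

\smallskip

Here, these ingredients are replaced by one inequality. We do not look for a
function which lies below $f$ and $g$ and has a component of low energy.
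Instead, we take \emph{any} normalized $v$ with spectral support in
$[E_0,\lambda]$, whatever its sign or size relative to $f$ and $g$. For such
$v$ the heat equation can be solved backward, and two lines of computation give
\[
 \langle f,e^{-tL}g\rangle\ \ge\
 \bigl\langle\min\{f,g\},|v|\bigr\rangle^2\,e^{-\lambda t}\qquad(t\ge0).
\]
Because of the modulus, the constant on the right is visibly non-zero. As
$\lambda>E_0$ is arbitrary, this is the required lower bound.

Writing a function of bounded energy as $e^{-tL}(e^{tL}v)$ is a familiar
device. It amounts to the standard estimate of the spectral function by the
heat kernel on the diagonal, see e.g.\ \cite[Appendix~B]{GK}. The passage to
$\min\{f,g\}$ and the shifts in time used below are taken from \cite{KLVW}.
Our contribution is to combine the backward solution with the inequality
$|e^{-tL}w|\le e^{-tL}|w|$; we have not seen the formula proved in this way.
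For the convergence to the ground state we keep Simon's argument and write out
the classical Perron--Frobenius step. Thus, apart from elementary integration
theory, the note relies only on the functional calculus.

\smallskip

The inequality is proved in Section~\ref{Framework}. In
Section~\ref{Positivity} we deduce Theorems~2.1 and~2.2 of \cite{KLVW}, and in
Section~\ref{Kernels} their Theorem~3.1, all under the original assumptions.

\section{Framework and basic estimate}\label{Framework}

In this section we fix the notation and prove the estimate on which the note
rests.

\bigskip

Throughout, $(X,m)$ is a $\sigma$-finite measure space with $L^2(X,m)\ne\{0\}$,
and $L$ is a selfadjoint operator in $L^2(X,m)$ with
$E_0:=\inf\sigma(L)>-\infty$. Scalars may be real or complex, and the inner
product is linear in the second argument. Relations between elements of
$L^2(X,m)$ are understood almost everywhere. We put
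\[
 \calH_\lambda:=\ran\ind_{(-\infty,\lambda]}(L)\quad(\lambda\in\R),
 \qquad P:=\ind_{\{E_0\}}(L).
\]
We use three facts from the functional calculus \cite[Section~VIII.3]{RS1}.
\begin{itemize}
\item[(S1)] $\|e^{-tL}\|\le e^{-E_0t}$ for $t\ge0$.
\item[(S2)] $\calH_\lambda\ne\{0\}$ for $\lambda>E_0$. For
$v\in\calH_\lambda$ and $s\ge0$ the vector $w=e^{sL}v$ is well defined and
satisfies $e^{-sL}w=v$ and $\|w\|\le e^{\lambda s}\|v\|$.
\item[(S3)] $e^{tE_0}e^{-tL}\to P$ strongly as $t\to\infty$.
\end{itemize}
The last one holds as $e^{-t(E-E_0)}\to\ind_{\{E_0\}}(E)$ pointwise and
boundedly on $[E_0,\infty)$.

We call $f$ \textit{positive} if $f\ge0$ and $f\ne0$, and \textit{strictly
positive} if $f>0$ almost everywhere. The semigroup is \textit{positivity
preserving} if $e^{-tL}f\ge0$ whenever $f\ge0$ and $t>0$. It is
\textit{positivity improving} if $e^{-tL}f$ is strictly positive whenever $f$
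is positive and $t>0$. A positivity preserving semigroup satisfies the triangle
inequality
\begin{equation}\label{triangle}
 |e^{-tL}w|\le e^{-tL}|w|\qquad(w\in L^2(X,m),\ t\ge0).
\end{equation}
Indeed, $\re(c\,e^{-tL}w)=e^{-tL}\re(cw)\le e^{-tL}|w|$ for every scalar $c$ of
modulus one, and one takes the supremum over a countable dense set of such $c$.

\begin{theorem}\label{estimate}
Assume that $(e^{-tL})_{t\ge0}$ is positivity preserving. Let $f,g\in L^2(X,m)$
be non-negative, and let $v\in\calH_\lambda$ with $\|v\|=1$. Then, for all
$t\ge0$,
\[
 \bigl\langle\min\{f,g\},|v|\bigr\rangle^2\,e^{-\lambda t}
 \ \le\ \langle f,e^{-tL}g\rangle\ \le\ \|f\|\,\|g\|\,e^{-E_0t}.
\]
\end{theorem}
\begin{proof}
The upper bound follows from (S1). For the lower bound put $h:=\min\{f,g\}$,
$S:=e^{-tL/2}$ and $w:=e^{tL/2}v$. Then $v=Sw$, so \eqref{triangle} and (S2)
give
\[
 \langle h,|v|\rangle\le\langle h,S|w|\rangle=\langle Sh,|w|\rangle
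 \le e^{\lambda t/2}\,\|Sh\|.
\]
Since $0\le Sh\le Sf$ and $0\le Sh\le Sg$, we also have
\[
 \|Sh\|^2\le\langle Sf,Sg\rangle=\langle f,e^{-tL}g\rangle.\qedhere
\]
\end{proof}

\textbf{Remark.} Selfadjointness provides the backward solution $w$ and allows
us to move $S$ across the inner product. By \cite[Example~2.4]{KLVW}, the
results of the next section fail for general non-selfadjoint semigroups.

\section{Semigroups preserving or improving positivity}\label{Positivity}

In this section we obtain the exponential rate by taking logarithms in the
basic estimate.

\begin{theorem}\label{preserving}
Assume that $(e^{-tL})_{t\ge0}$ is positivity preserving. If $f,g\in L^2(X,m)$
are strictly positive, then
\[
 \lim_{t\to\infty}\frac{\log\langle f,e^{-tL}g\rangle}{t}=-E_0.
\]
\end{theorem}
\begin{proof}
Let $\lambda>E_0$ and take any $v\in\calH_\lambda$ with $\|v\|=1$. As
$\min\{f,g\}$ is strictly positive, $\langle\min\{f,g\},|v|\rangle>0$. By
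Theorem~\ref{estimate}, the lower and the upper limit of the quotient therefore
lie in $[-\lambda,-E_0]$. Now let $\lambda\downarrow E_0$.
\end{proof}

If the semigroup improves positivity, it produces the strictly positive
functions by itself.

\begin{theorem}\label{improving}
Assume that $(e^{-tL})_{t\ge0}$ is positivity improving. Then the conclusion of
Theorem~\ref{preserving} holds for all positive $f,g\in L^2(X,m)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{preserving} to $e^{-L}f$ and $e^{-L}g$. This only changes
$t$ into $t+2$ in the numerator.
\end{proof}

\textbf{Remarks.} (a) The statement on spectral measures in
\cite[Corollary~2.3]{KLVW} follows at once. For $f$ as in either theorem and
$\delta>0$ we have $\ind_{[E_0,E_0+\delta)}(L)f\ne0$, since otherwise
$\langle f,e^{-tL}f\rangle\le\|f\|^2e^{-(E_0+\delta)t}$ for all $t\ge0$.

(b) For $f=g$, Theorem~\ref{estimate} gives the exact rate even if $f$ is
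merely positive and the semigroup merely preserves positivity. Let $E(f)$ be
the infimum of those $\lambda$ for which the product $fv$ is non-zero for some
$v\in\calH_\lambda$. It is finite, as the union of the $\calH_\lambda$ is
dense. For $\lambda>E(f)$ the theorem bounds $\langle f,e^{-tL}f\rangle$ from
below by a positive multiple of $e^{-\lambda t}$. For $\lambda<E(f)$ we have
$f\perp\calH_\lambda$ and thus the upper bound $\|f\|^2e^{-\lambda t}$. Hence
the rate is $-E(f)$, which depends only on the set $\{f>0\}$.

\section{Semigroups with positive kernels}\label{Kernels}

In this section we turn to the pointwise statements. As in \cite{KLVW}, we
suppose that there is a measurable function
$p\from(0,\infty)\times X\times X\to(0,\infty)$ such that, for all $s,t>0$ and
all $x,y\in X$,
\begin{itemize}
\item[(K1)] $p_t(x,y)=p_t(y,x)$,
\item[(K2)] $p_t(x,\cdot)\in L^2(X,m)$,
\item[(K3)] $p_{t+s}(x,y)=\int_Xp_t(x,z)\,p_s(z,y)\,dm(z)$,
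\end{itemize}
and such that $e^{-tL}f=\int_Xp_t(\cdot,y)f(y)\,dm(y)$ almost everywhere for
each $f\in L^2(X,m)$ and $t>0$. In particular, the semigroup is positivity
improving.

\medskip

We first record the Perron--Frobenius argument (compare
\cite[Section~XIII.12]{RS4}). It is the case of equality in \eqref{triangle}.

\begin{lemma}\label{PF}
If $E_0$ is an eigenvalue of $L$, then its eigenspace is spanned by a strictly
positive function.
\end{lemma}
\begin{proof}
Passing to $L-E_0$ and $e^{tE_0}p_t$, we may take $E_0=0$. Let
$0\ne u\in\ker L$. Then $|u|=|e^{-L}u|\le e^{-L}|u|$, and the last function has
norm at most $\|u\|$. So equality holds almost everywhere. In particular, $|u|$
is strictly positive, and there is a point $x$ with
\[
 \Bigl|\int_Xp_1(x,y)\,u(y)\,dm(y)\Bigr|=\int_Xp_1(x,y)\,|u(y)|\,dm(y).
\]
As $p_1(x,\cdot)>0$, this forces $u=c|u|$ with a constant $c$. Thus every
eigenfunction to $E_0$ is a non-zero multiple of a strictly positive function.
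No two such functions are orthogonal, so the eigenspace has dimension one.
\end{proof}

We can now prove the main theorem of \cite{KLVW}.

\begin{theorem}\label{kernel}
Assume that $(e^{-tL})_{t\ge0}$ has a kernel $p$ as above.

\textup{(a)} There is exactly one measurable $\Phi\from X\to[0,\infty)$ with
\[
 \lim_{t\to\infty}e^{tE_0}p_t(x,y)=\Phi(x)\Phi(y)\qquad(x,y\in X).
\]
If $E_0$ is an eigenvalue, then $\Phi$ is a normalized eigenfunction to $E_0$
and $\Phi(x)>0$ for every $x$. Otherwise, $\Phi(x)=0$ for every $x$.

\textup{(b)} For all $x,y\in X$,
\[
 \lim_{t\to\infty}\frac{\log p_t(x,y)}{t}=-E_0.
\]
\end{theorem}
\begin{proof}
For each $x\in X$ the function $g_x:=p_1(x,\cdot)$ is strictly positive and
belongs to $L^2(X,m)$. By (K1) and (K3) we have $e^{-tL}g_y=p_{t+1}(\cdot,y)$
almost everywhere, and a second use of (K3) gives
\begin{equation}\label{shift}
 p_{t+2}(x,y)=\langle g_x,e^{-tL}g_y\rangle\qquad(t>0,\ x,y\in X).
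\end{equation}
Hence (b) is Theorem~\ref{preserving} for $g_x$ and $g_y$.

For (a) we may again take $E_0=0$. Let $\Psi$ be the strictly positive
normalized eigenfunction given by Lemma~\ref{PF}, and let $\Psi:=0$ if $E_0$ is
not an eigenvalue. Either way, $P=\langle\Psi,\cdot\rangle\Psi$. Put
$\Phi(x):=\langle g_x,\Psi\rangle$. Then \eqref{shift} and (S3) yield
\[
 p_{t+2}(x,y)\to\langle g_x,Pg_y\rangle=\Phi(x)\Phi(y)\qquad(t\to\infty).
\]
The function $\Phi$ is measurable by Tonelli's theorem, and it agrees almost
everywhere with $e^{-L}\Psi=\Psi$. By its definition, it is positive at every
point if $\Psi\ne0$ and zero at every point if $\Psi=0$. Finally, the limit for
$x=y$ determines $\Phi(x)\ge0$, which gives uniqueness.
\end{proof}

\textbf{Remark.} The proof of (b) makes no use of (a), of Lemma~\ref{PF} or of
whether $E_0$ is an eigenvalue. It also gives bounds at finite times: by
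\eqref{shift} and Theorem~\ref{estimate}, for every normalized
$v\in\calH_\lambda$ and all $t>0$,
\[
 \bigl\langle\min\{g_x,g_y\},|v|\bigr\rangle^2e^{-\lambda t}
 \le p_{t+2}(x,y)\le\sqrt{p_2(x,x)\,p_2(y,y)}\;e^{-E_0t}.
\]

\end{document}
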